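\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\sf E}}
\newcommand{\Cov}{{\sf Cov}}
\newcommand{\tr}{{\sf Tr}}
\newcommand{\T}{{\sf T}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}}
\newcommand{\Dv}{\mathbf{D}}
\newcommand{\Gv}{\mathbf{G}}
\newcommand{\Iv}{\mathbf{I}}
\newcommand{\Kv}{\mathbf{K}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\Mv}{\mathbf{M}}
\newcommand{\Nv}{\mathbf{N}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Tv}{\mathbf{T}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Vector Costa Entropy-Power Inequality and Its Exact Range of Validity}
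\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Liu, Poor and Shamai stated a version of Costa's entropy-power inequality (EPI) with a matrix parameter. As Courtade, Han and Wu showed, the statement is false in full generality, but true when the parameter commutes with the noise covariance. This paper gives a short proof of a corrected inequality that needs no commutativity and contains every true case of the original. The proof conditions on the noisier channel output and applies Shannon's EPI once. It uses no perturbation path, Fisher information or minimum mean-square error. The parameters for which the original statement holds are then determined exactly, together with the cases of equality.
\end{abstract}

\begin{IEEEkeywords}
Costa's inequality, entropy-power inequality (EPI), Gaussian bridge, vector Gaussian channel
\end{IEEEkeywords}

\section{Introduction}

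The entropy-power inequality (EPI) of Shannon \cite{Sha} and Stam \cite{Sta} has been a standard tool for Gaussian converse theorems since Bergmans's work on the broadcast channel \cite{Ber}. Write
\[
P(\Xv):=\exp\left[\frac{2}{n}h(\Xv)\right]
\]
for a random $n$-vector $\Xv$ with differential entropy $h(\Xv)$. If $\Xv$ and $\Zv$ are independent, with finite second moments and finite entropies, the EPI states that
\begin{equation}
P(\Xv+\Zv)\ge P(\Xv)+P(\Zv), \label{eq:epi}
\end{equation}
with equality exactly when both are Gaussian with proportional covariance matrices (see also \cite{DCT}).

For Gaussian $\Zv$ with covariance $\Nv\succ0$, Costa \cite{Cos} sharpened \eqref{eq:epi} to
\begin{equation}
P(\Xv+\sqrt{a}\,\Zv)\ge(1-a)P(\Xv)+aP(\Xv+\Zv),\qquad 0\le a\le1. \label{eq:costa}
\end{equation}
Shorter proofs were found by Dembo \cite{Dem}, Villani \cite{Vil}, Guo, Shamai and Verd\'u \cite{GSV}, and Rioul \cite{Rio11}. All of them perturb the noise variance infinitesimally.

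Motivated by broadcast channels with confidential messages, Liu, Liu, Poor and Shamai \cite[Theorem~1]{LLPS} asserted that
\begin{equation}
P(\Xv+\Av^{\frac12}\Zv)\ge|\Iv-\Av|^{\frac1n}P(\Xv)+|\Av|^{\frac1n}P(\Xv+\Zv) \label{eq:llps}
\end{equation}
for every symmetric $\Av$ with $0\preceq\Av\preceq\Iv$ and every $\Xv$ independent of $\Zv$. \emph{This assertion is false for $n\ge2$, so it cannot be proved as stated.} Courtade, Han and Wu \cite{CHW} gave a counterexample, and showed that \eqref{eq:llps} does hold when $\Av\Nv=\Nv\Av$. We give a short proof of the following corrected form, and show that it yields \eqref{eq:llps} for every pair $(\Av,\Nv)$ for which \eqref{eq:llps} is valid.

\begin{theorem}[Vector Costa EPI]\label{thm:main}
Let $\Zv_1$ and $\Zv_2$ be independent Gaussian $n$-vectors with covariance matrices $\Nv_1,\Nv_2\succeq0$, and suppose that $\Nv:=\Nv_1+\Nv_2\succ0$. Every random $n$-vector $\Xv$ independent of $(\Zv_1,\Zv_2)$ satisfies
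\begin{equation}
|\Nv|^{\frac1n}P(\Xv+\Zv_1)\ge|\Nv_2|^{\frac1n}P(\Xv)+|\Nv_1|^{\frac1n}P(\Xv+\Zv_1+\Zv_2). \label{eq:main}
\end{equation}
\end{theorem}

If $\Av$ commutes with $\Nv$, the choice $\Nv_1=\Av\Nv$, $\Nv_2=(\Iv-\Av)\Nv$ turns \eqref{eq:main} into \eqref{eq:llps}. The proof rests on one observation. Given $\Xv+\Zv_1+\Zv_2$, the vector $\Xv+\Zv_1$ is an affine image of $\Xv$ plus independent Gaussian noise, and \emph{Shannon's EPI for that sum is \eqref{eq:main}}.

We know of two earlier proofs of the commuting case, both described in \cite{CHW}. The first repairs the argument of \cite{LLPS}. It differentiates along a path of matrices using the gradient formula of Palomar and Verd\'u \cite{PV}, bounds a mutual information by the minimum mean-square error matrix, and compares a determinant with a trace. The second specializes Courtade's inequality \cite[Theorem~4]{Cou},
\begin{equation}
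P(\Xv+\Wv)P(\Yv+\Wv)\ge P(\Xv)P(\Yv)+P(\Wv)P(\Xv+\Yv+\Wv), \label{eq:cou}
\end{equation}
valid for independent $\Xv,\Yv,\Wv$ with $\Wv$ Gaussian. That inequality is proved in \cite{Cou} by a doubling and weak-convergence argument on top of the classical EPI. Theorem~\ref{thm:main} is the case of \eqref{eq:cou} with $\Yv$ Gaussian, so what we contribute to it is the proof.

The ingredients of that proof are classical. The decomposition is the formula for a Brownian bridge. Gaussian regression is combined with the conditional EPI, for a Gaussian input, in \cite[Section~III]{Cou}, following Oohama \cite{Ooh}. A similar regression appears inside the monotone-path proof that Xu and Chen \cite{XC} give for the extremal inequality of \cite{LLPS}. We are not aware of an earlier derivation of \eqref{eq:main}, or even of \eqref{eq:costa}, by conditioning in \eqref{eq:epi}.

Section~\ref{sec:sum} states the remaining results. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Sections~\ref{sec:range} and~\ref{sec:eq} treat the range of validity and the cases of equality, and Section~\ref{sec:con} concludes. The proof of Theorem~\ref{thm:main} needs \eqref{eq:epi} only with a Gaussian summand. To make the argument self-contained, the Appendix proves that textbook case by Rioul's change of variables \cite{Rio17}.

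\section{Summary of Main Results}\label{sec:sum}

Logarithms are natural, $|\cdot|$ is the determinant, and $\preceq$ is the positive semidefinite order. We set $P(\Xv|\Yv):=\exp[\frac2n h(\Xv|\Yv)]$. A Gaussian vector with covariance $\Kv$ has $P=2\pi e|\Kv|^{1/n}$, and $P(\Mv\Xv)=|\Mv|^{2/n}P(\Xv)$ when $|\Mv|>0$. Gaussian noises are centered without loss of generality.

No moment condition is placed on $\Xv$. Entropies may take the values $\pm\infty$, with the conventions that $P(\Xv)=0$ if $\Xv$ has no density and that $0\cdot\infty=0$.

\subsection{The Exact Range of Validity}

\begin{theorem}\label{thm:range}
Fix $\Nv\succ0$ and $0\preceq\Av\preceq\Iv$, and let $\Zv$ be Gaussian with covariance $\Nv$. Inequality \eqref{eq:llps} holds for every $\Xv$ independent of $\Zv$ if and only if at least one of the following is true:
\begin{itemize}
\item[(a)] $\Av\Nv=\Nv\Av$;
\item[(b)] $|\Av|=0$;
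\item[(c)] $|\Iv-\Av|=0$ and $\Av^{\frac12}\Nv\Av^{\frac12}\preceq\Nv$.
\end{itemize}
In every other case it fails for some Gaussian $\Xv$.
\end{theorem}

Thus, for $0\prec\Av\prec\Iv$, the sufficient condition of \cite{CHW} is also necessary. Here is a failure that can be checked by hand. Let $\Xv$ be Gaussian with covariance $\Bv$, where
\[
\Bv=\begin{bmatrix}26&5\\5&1\end{bmatrix},\qquad
\Nv=\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad
\Av=\begin{bmatrix}1&0\\0&1/4\end{bmatrix}.
\]
Then $|\Bv+\Av^{\frac12}\Nv\Av^{\frac12}|=47/4<12=|\Av|\,|\Bv+\Nv|$, which contradicts \eqref{eq:llps}.

\subsection{The Cases of Equality}

\begin{theorem}\label{thm:eq}
In Theorem~\ref{thm:main}, let $\Nv_1,\Nv_2\succ0$, and let $h(\Xv)$ and $h(\Xv+\Zv_1)$ be finite. Equality holds in \eqref{eq:main} if and only if $\Xv$ is Gaussian and its covariance $\Bv$ is such that $\Bv+\Nv_1$ is a scalar multiple of $\Nv_2\Nv^{-1}\Bv$.
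\end{theorem}

For commuting $\Av$ and $\Nv$, the condition says that $\Bv+\Av^{\frac12}\Nv\Av^{\frac12}$ is proportional to $\Bv-\Av\Bv$. This is the condition shown to be sufficient in \cite{LLPS}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\Zv:=\Zv_1+\Zv_2$, $\Yv_1:=\Xv+\Zv_1$ and $\Yv_2:=\Xv+\Zv$. In Steps 1--3 we assume that $\Nv_1,\Nv_2\succ0$ and that $h(\Xv)$, $h(\Yv_1)$, $h(\Yv_2)$ are finite. Step 4 removes these assumptions.

\emph{Step 1--Regressing $\Zv_1$ on $\Zv$.} The Gaussian vector $\Wv:=\Zv_1-\Nv_1\Nv^{-1}\Zv$ is uncorrelated with $\Zv$, hence independent of $(\Xv,\Yv_2)$. Its covariance is $\Nv_1-\Nv_1\Nv^{-1}\Nv_1=\Nv_1\Nv^{-1}\Nv_2$. Since $\Zv=\Yv_2-\Xv$,
\begin{equation}
\Yv_1=\Nv_2\Nv^{-1}\Xv+\Nv_1\Nv^{-1}\Yv_2+\Wv. \label{eq:bridge}
\end{equation}

\emph{Step 2--Applying Shannon's EPI given $\Yv_2$.} Given $\Yv_2=\yv$, the middle term of \eqref{eq:bridge} is constant and the other two are independent. Apply \eqref{eq:epi} to those two, take logarithms, and average over $\yv$. As $t\mapsto\log(e^t+c)$ is convex for $c>0$, Jensen's inequality gives
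\begin{equation}
P(\Yv_1|\Yv_2)\ge\left(\frac{|\Nv_2|}{|\Nv|}\right)^{\frac2n}P(\Xv|\Yv_2)+2\pi e\left(\frac{|\Nv_1||\Nv_2|}{|\Nv|}\right)^{\frac1n}. \label{eq:cond}
\end{equation}
The hypotheses of \eqref{eq:epi} hold for almost every $\yv$. Indeed, the conditional density of $\Xv$ is proportional to $p_{\Xv}(\xv)p_{\Zv}(\yv-\xv)$, so it has finite second moments, and the conditional entropies are integrable in $\yv$ because the unconditional ones are finite.

\emph{Step 3--Removing the conditioning.} By the chain rule,
\[
h(\Yv_1|\Yv_2)=h(\Yv_1)+h(\Zv_2)-h(\Yv_2),\qquad
h(\Xv|\Yv_2)=h(\Xv)+h(\Zv)-h(\Yv_2).
\]
Hence \eqref{eq:cond}, divided by $2\pi e$, reads
\[
|\Nv_2|^{\frac1n}\frac{P(\Yv_1)}{P(\Yv_2)}\ge
\frac{|\Nv_2|^{\frac2n}}{|\Nv|^{\frac1n}}\,\frac{P(\Xv)}{P(\Yv_2)}
+\frac{|\Nv_1|^{\frac1n}|\Nv_2|^{\frac1n}}{|\Nv|^{\frac1n}}.
\]
Multiplying by $P(\Yv_2)\,(|\Nv|/|\Nv_2|)^{1/n}$ gives \eqref{eq:main}.

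\emph{Step 4--Degenerate cases.} If $|\Nv_1|=0$, then \eqref{eq:main} follows from $P(\Yv_1)\ge P(\Xv)$ and $|\Nv|\ge|\Nv_2|$. Let $\Nv_1\succ0$. Then $\Yv_1$ has a bounded density, so $h(\Yv_1)>-\infty$. We may assume $h(\Yv_1)<\infty$, as otherwise there is nothing to prove. Data processing along $\Zv_2\to\Zv\to\Yv_2$ gives
\[
0\le h(\Yv_2)-h(\Yv_1)=I(\Zv_2;\Yv_2)\le I(\Zv_2;\Zv)=\frac12\log\frac{|\Nv|}{|\Nv_1|}.
\]
This shows that $h(\Yv_2)$ is finite, and it proves \eqref{eq:main} when $|\Nv_2|=0$ or $P(\Xv)=0$. In the remaining case $\Nv_2\succ0$ and $-\infty<h(\Xv)\le h(\Yv_1)<\infty$, so Steps 1--3 apply. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:range}}\label{sec:range}

Let $\Kv:=\Av^{\frac12}\Nv\Av^{\frac12}$ be the covariance of $\Av^{\frac12}\Zv$, so that $|\Kv|=|\Av||\Nv|$.

\emph{Step 1--Sufficiency.} In case (a), $\Kv=\Av\Nv$ and $\Nv-\Kv=(\Iv-\Av)\Nv\succeq0$, so \eqref{eq:llps} is \eqref{eq:main} with $\Nv_1=\Kv$ and $\Nv_2=\Nv-\Kv$. In case (c), make the same choice and discard the first term on the right of \eqref{eq:main}. In case (b), use $P(\Xv+\Av^{\frac12}\Zv)\ge P(\Xv)$ and $|\Iv-\Av|\le1$.

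\emph{Step 2--Testing with weak Gaussian inputs.} Conversely, suppose that $|\Av|>0$ and that \eqref{eq:llps} holds for all Gaussian $\Xv$. We show that (a) or (c) holds. For $\Xv$ with covariance $\epsilon\Bv\succ0$, dividing \eqref{eq:llps} by $2\pi e|\Kv|^{1/n}$ gives
\[
|\Iv+\epsilon\Kv^{-1}\Bv|^{\frac1n}-|\Iv+\epsilon\Nv^{-1}\Bv|^{\frac1n}\ge\epsilon\left(\frac{|\Iv-\Av||\Bv|}{|\Kv|}\right)^{\frac1n}.
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$. With $\Dv:=\Kv^{-1}-\Nv^{-1}$, we obtain
\begin{equation}
\frac1n\tr(\Dv\Bv)\ge\left(\frac{|\Iv-\Av||\Bv|}{|\Kv|}\right)^{\frac1n}\qquad\text{for all }\Bv\succ0. \label{eq:test}
\end{equation}
Since the right side is nonnegative, $\Dv\succeq0$, that is, $\Kv\preceq\Nv$. If $|\Iv-\Av|=0$, this is (c). Otherwise take $\Bv=(\Dv+\delta\Iv)^{-1}$ with $\delta>0$, which makes the left side of \eqref{eq:test} at most one. Letting $\delta\downarrow0$ yields
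\begin{equation}
0<|\Iv-\Av|\le|\Kv||\Dv|=\frac{|\Nv-\Kv|}{|\Nv|}. \label{eq:det}
\end{equation}

\emph{Step 3--Deducing commutativity.} Hua's determinant inequality \cite{Hua} goes in the direction opposite to \eqref{eq:det}. We need its equality case, and argue directly. Choose an orthonormal basis in which $\Av=\mathrm{diag}(a_1,\ldots,a_n)$, and write $\Nv=\Lv\Lv^\T$ with $\Lv$ lower triangular. Then $\Tv:=\Lv^{-1}\Av^{\frac12}\Lv$ is lower triangular with diagonal entries $\sqrt{a_i}$. The matrix
\[
\Iv-\Tv\Tv^\T=\Lv^{-1}(\Nv-\Kv)\Lv^{-\T}
\]
is positive definite, by $\Kv\preceq\Nv$ and \eqref{eq:det}. Bounding its determinant by the product of its diagonal entries (Hadamard's inequality), we get from \eqref{eq:det}
\[
\prod_{i=1}^n(1-a_i)\le|\Iv-\Tv\Tv^\T|\le\prod_{i=1}^n\Bigl(1-a_i-\sum_{j<i}T_{ij}^2\Bigr).
\]
Every factor on the right is positive, so $T_{ij}=0$ for all $j<i$. Hence $\Tv=\Av^{\frac12}$, which means that $\Av^{\frac12}$ commutes with $\Lv$. By transposition it commutes with $\Lv^\T$, and therefore with $\Nv$. This gives (a). \hfill$\blacksquare$

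\section{Proof of Theorem~\ref{thm:eq}}\label{sec:eq}

By Step 4 of Section~\ref{sec:main}, $h(\Yv_2)$ is finite, and by Step 3, equality in \eqref{eq:main} is equivalent to equality in \eqref{eq:cond}. The latter forces equality in \eqref{eq:epi} for almost every $\yv$. For such a $\yv$, the conditional density of $\Xv$ is Gaussian. Dividing it by $p_{\Zv}(\yv-\xv)$ shows that $p_{\Xv}$ is the exponential of a polynomial of degree at most two. Being integrable, $p_{\Xv}$ is Gaussian.

Now let $\Xv$ be Gaussian with covariance $\Bv\succ0$, and put $\Mv:=\Nv_2\Nv^{-1}$. The conditional covariance of $\Xv$ is $\Cv=(\Bv^{-1}+\Nv^{-1})^{-1}$ for every $\yv$, so nothing is lost in Jensen's inequality. Equality in \eqref{eq:cond} therefore holds exactly when $\Cov(\Wv)=\Nv_1\Mv^\T$ equals $c\,\Mv\Cv\Mv^\T$ for a scalar $c$. Since $\Nv_1\Nv^{-1}=\Iv-\Mv$,
\[
\Nv_1=c\,\Mv\Cv\iff\Nv_1(\Bv^{-1}+\Nv^{-1})=c\,\Mv\iff\Bv+\Nv_1=(c+1)\Mv\Bv.
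\]
The last relation is the stated condition. \hfill$\blacksquare$

\emph{Remark.} The equality clause of \cite[Theorem~1]{LLPS} is correct for all $(\Av,\Nv)$, by the following calculation from that paper. Suppose that $\Bv\succ0$ and $\Bv+\Av^{\frac12}\Nv\Av^{\frac12}=c(\Bv-\Av\Bv)$. Then $\Av\Bv$ is symmetric, so $\Av$ and $\Bv$ commute. Hence $\Av^{\frac12}(\Bv+\Nv)\Av^{\frac12}=(c-1)(\Bv-\Av\Bv)$, and $c\ge1$. For Gaussian $\Xv$ with covariance $\Bv$, both sides of \eqref{eq:llps} then equal $2\pi e\,c\,|\Bv-\Av\Bv|^{1/n}$.

\section{Conclusions}\label{sec:con}

Costa's EPI and its vector form are Shannon's EPI, applied conditionally on the noisier of two channel outputs. The argument does not use any relation between the two noise covariances. Commutativity enters only when \eqref{eq:main} is rewritten in terms of $\Av$, and Theorem~\ref{thm:range} shows that it cannot be avoided there when $0\prec\Av\prec\Iv$. As noted in \cite{CHW}, the extremal inequality and the secrecy capacity theorems of \cite{LLPS} use \eqref{eq:llps} only for diagonal $\Av$ and $\Nv$. The proof given here covers that case.

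\appendix[Shannon's EPI with a Gaussian Summand]

We prove $P(\Sv+\Gv)\ge P(\Sv)+P(\Gv)$, where $\Sv$ has finite second moments and finite entropy, and $\Gv$ is an independent nondegenerate Gaussian vector. The argument is due to Rioul \cite{Rio17}.

By a linear change of variables, take $\Gv$ standard. Then $\Sv+\Gv$ has the law of $(\Sv+\sqrt\epsilon\,\Gv_0)+\sqrt{1-\epsilon}\,\Gv$, where $\Gv_0$ is an independent copy of $\Gv$, and $P(\Sv+\sqrt\epsilon\,\Gv_0)\ge P(\Sv)$. Since we may let $\epsilon\downarrow0$, it suffices, after rescaling, to prove $P(\Rv+\Gv)\ge P(\Rv)+P(\Gv)$ when $\Rv$ is itself the sum of a vector with finite second moments and independent white Gaussian noise.

For such an $\Rv$, each $(R_1,\ldots,R_i)$ has a smooth positive density and finite entropy, and the conditional distribution function $F_i$ of $R_i$ given $R_1,\ldots,R_{i-1}$ is smooth. Let $\Phi$ be the standard normal distribution function, and define the Knothe map $\tau:\mathbb{R}^n\to\mathbb{R}^n$ recursively by
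\[
F_i\bigl(\tau_i(\mathbf g)\,\big|\,\tau_1(\mathbf g),\ldots,\tau_{i-1}(\mathbf g)\bigr)=\Phi(g_i).
\]
This map is smooth and triangular, and we may write $\Rv=\tau(\Gv')$ with $\Gv'$ standard Gaussian and independent of $\Gv$. The diagonal entries of its Jacobian at $\Gv'$ are $d_i=\Phi'(G_i')/p(R_i|R_1,\ldots,R_{i-1})>0$. Each $\log d_i$ is therefore integrable, and
\[
\sum_{i=1}^n\E[\log d_i]=h(\Rv)-h(\Gv)=n\log\rho,\qquad\text{where }\rho^2:=\frac{P(\Rv)}{P(\Gv)}.
\]
Put $(\alpha,\beta):=(\rho,1)/\sqrt{1+\rho^2}$. By rotation invariance, $\Gv'=\alpha\Uv-\beta\Vv$ and $\Gv=\beta\Uv+\alpha\Vv$ for independent standard Gaussian vectors $\Uv$ and $\Vv$. For fixed $\Vv$, the sum $\Rv+\Gv$ is an injective triangular function of $\Uv$ with Jacobian determinant $\prod_i(\alpha d_i+\beta)$. Hence
\[
h(\Rv+\Gv)\ge h(\Rv+\Gv|\Vv)=h(\Uv)+\sum_{i=1}^n\E[\log(\alpha d_i+\beta)]\ge h(\Gv)+n\log(\alpha\rho+\beta).
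\]
The last step is Jensen's inequality for $t\mapsto\log(\alpha e^t+\beta)$, averaging over both $i$ and $\Gv'$. Since $\alpha\rho+\beta=\sqrt{1+\rho^2}$, we conclude that $P(\Rv+\Gv)\ge(1+\rho^2)P(\Gv)=P(\Rv)+P(\Gv)$. \hfill$\blacksquare$

\end{document}
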